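\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\Ints}{\mathbb{Z}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qed}{\ \ \rule{1ex}{1ex}\medskip}
\newcommand{\proof}{\noindent{\bf Proof.\ }}

\begin{document}
\title{A Majority Criterion for Linear Route-Lengths in Connected Spatial Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aldous showed that a connected translation-invariant network on planar Poisson points has mean route-length $O(r)$ at distance $r$, provided the edges forced by the configuration in a large square join a proportion $1-o(1)$ of its points. We show that any fixed proportion above $1/2$ is enough, even at a single large scale and with a margin allowed around the square. The route-length then exceeds $Cr+t$ with probability at most $C\exp(-ct^{1/2})$. In this statement both the proportion $1/2$ and the exponent $1/2$ are best possible. For networks containing the minimal spanning tree, such as the relative neighborhood graph, the tail is exponential. For rules that are local in a weak sense we also prove the converse: Aldous's condition is necessary for linearity.
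\end{abstract}

\section{Introduction}

A connected road network may still have very long routes, as trees do. Aldous \cite{A1} asked which connected networks on random points have route-lengths comparable to Euclidean distance, and gave a sufficient condition. This paper weakens the condition, finds the best tail bound that it implies, and shows that for local rules it is also necessary.

We keep the setting and vocabulary of \cite{A1}. The {\em cities} are the points of a rate $1$ Poisson process $\Xi$ in $\Reals^2$. A measurable deterministic rule, defined on all locally finite configurations and commuting with translations, joins some pairs of cities by straight {\em roads}. A {\em route} is a path made of finitely many pieces of roads; it may change roads wherever two of them meet. Components and connectedness refer to routes. If the network is a.s.\ connected it is called a {\em CIDRPP network}. For points $x,y$ of the network, $\ell(x,y)$ is the infimum of the lengths of routes from $x$ to $y$.

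Two examples will recur. The {\em minimal spanning tree} (MST) has a road $xy$ unless some finite sequence of cities leads from $x$ to $y$ by steps all shorter than $|x-y|$. It is a.s.\ connected \cite{Alex}. The {\em relative neighborhood graph} (RNG) has a road $xy$ unless some city is at distance less than $|x-y|$ from both $x$ and $y$. It contains the MST, and a.s.\ its roads do not cross \cite{JT}.

Write $Q_L(x)$ for the closed square of side $L$ centered at $x$, and $Q_L=Q_L(0)$. Write $N(A)$ for the number of cities in $A$. The constants $0<c,C<\infty$ may depend on the network and change from line to line, and {\em whp} means with probability tending to $1$.

\subsection{The linearity property}

Let $T_z$ be the value of $\ell(0,z)$ when the rule is applied to $\Xi\cup\{0,z\}$, that is, when cities are planted at $0$ and $z$. The Mecke formula gives
\begin{equation}\label{mecke}
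\Ex\sum_{\xi\in A}\sum_{\xi'\in z+B}\ell(\xi,\xi')=\int_A\int_{z+B}\Ex T_{y-x}\,dy\,dx .
\end{equation}
The network has the {\em linearity property} if, for all bounded $A,B$, this quantity is $O(|z|)$ as $|z|\to\infty$.

Let $\GG_L(x)$ consist of the cities in $Q_L(x)$ and those roads between them which no change of the configuration outside $Q_L(x)$ can remove, and let $\GG_L=\GG_L(0)$. This subnetwork is determined by the cities in the square, and it can only grow when the square is enlarged. Let $N^0_L$ be the number of cities of $Q_L$ outside the largest component of $\GG_L$. Theorem 1 of \cite{A1} deduces linearity from {\em asymptotic essential connectedness}:
\begin{equation}\label{AC}
L^{-2}\,\Ex N^0_L\to0\quad\mbox{as }L\to\infty .
\end{equation}
Say that the network has property $M(\theta)$ if, for some $K\ge1$,
\begin{equation}\label{maj}
\limsup_{L\to\infty}P\left(\begin{array}{c}\mbox{some component of $\GG_{KL}$ contains}\\ \mbox{more than $\theta L^2$ of the cities of $Q_L$}\end{array}\right)=1 .
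\end{equation}
Condition (\ref{AC}) implies $M(\theta)$ for every $\theta<1$, with $K=1$.

\begin{Theorem}\label{T1}
Suppose a CIDRPP network has property $M(\theta)$ for some $\theta>1/2$. Then there are $C,c$ such that, for almost every $z$,
\begin{equation}\label{tail}
P(T_z>C|z|+t)\le C\exp(-c\sqrt t\,),\qquad t\ge0 .
\end{equation}
In particular $\Ex T_z\le C(1+|z|)$ for almost every $z$, and the linearity property holds. If the network also contains the MST, then (\ref{tail}) holds with $t$ in place of $\sqrt t$.
\end{Theorem}

\begin{Corollary}\label{C1}
Under the hypothesis of Theorem \ref{T1} there is a norm $\rho$ such that a.s., for every city $\xi_0$, we have $\ell(\xi_0,\xi)/\rho(\xi)\to1$ as the city $\xi$ tends to infinity.
\end{Corollary}

Neither the range of $\theta$ nor the power of $t$ can be improved.

\begin{Theorem}\label{T2}
(a) Some CIDRPP network satisfies (\ref{AC}) and has $P(T_z>t)\ge\exp(-C\sqrt t\,)$ for all $t\ge1$ and all $z=(z_1,z_2)$ with $|z_2|\ge2$.

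\noindent
(b) Some CIDRPP network has property $M(1/2)$ but not the linearity property.
\end{Theorem}

For a converse some restriction on the rule is needed. If we alter the RNG rule so that finite configurations get no roads, then the network is a.s.\ unchanged but $\GG_L$ has no roads. Call a network {\em local} if, for some $K\ge 1$,
\begin{equation}\label{local}
\mbox{whp as $L\to\infty$, every road meeting $Q_L$ belongs to $\GG_{KL}$.}
\end{equation}
By a union bound this holds if all roads meeting $Q_1$ belong to $\GG_\sigma$ for some random $\sigma$ with $\Ex\sigma^2<\infty$. Let $Y$ be the largest network distance between two cities of $Q_{18}$, with $Y=0$ if there are none.

\begin{Theorem}\label{T3}
For a local CIDRPP network the following are equivalent.

(i) The linearity property.

(ii) Asymptotic essential connectedness (\ref{AC}).

(iii) Property $M(\theta)$ for some $\theta>1/2$.

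(iv) The bound (\ref{tail}), for some $C,c$ and almost every $z$.

(v) $\liminf_{r\to\infty}r\,P(Y>r)=0$.
\end{Theorem}

So in a local network the route-lengths between nearby cities have either a stretched exponential tail or a tail at least $c/r$. Theorem \ref{T1} and Corollary \ref{C1} are proved in section \ref{sec-T1}, Theorem \ref{T3} in section \ref{sec-T3}, and Theorem \ref{T2} in section \ref{sec-ex}.

\subsection{Remarks}

{\bf 1.} Under (\ref{AC}), Aldous \cite{A1} bounded every moment of route-length in the integrated form (\ref{mecke}), and left aside the bound on $\Ex T_z$ itself. The words ``almost every $z$'' cannot be dropped, because a rule may be altered on a null set of configurations.

\medskip\noindent
{\bf 2.} The closest later work is by Hirsch, Neuh\"auser, Gloaguen and Schmidt \cite{HNGS}; see also \cite{HNS}. They prove a sub-exponential bound on the probability of a superlinear route, and a shape theorem, assuming quantitative stabilization and local connectivity at all large scales. Theorem \ref{T1} assumes no rate and no stabilization, and gives the optimal exponent. The RNG satisfies (\ref{AC}) by \cite[Proposition 9]{A1}, so for it, and for all proximity graphs containing it, we get an exponential tail. On the other hand \cite{HNGS} covers higher dimensions, which we do not.

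\medskip\noindent
{\bf 3.} The proof uses (\ref{maj}) at one scale only. Given $\theta>1/2$ and $K$, there are $\delta>0$ and $L_*$ such that it suffices for the probability in (\ref{maj}) to exceed $1-\delta$ at a single $L\ge L_*$.

\medskip\noindent
{\bf 4.} Under (\ref{AC}), an $L^1$ version of Corollary \ref{C1} follows from \cite{A1,A2}. Lower bounds of order $1/r$ were known for invariant trees, in the lattice \cite{BLPS} and on Poisson points \cite{A3}. Theorem \ref{T3} gives such a bound for every local network that is not linear.

\medskip\noindent
{\bf 5.} Joining large components of overlapping squares, and reaching the remaining cities by means of a surrounding circuit, are ideas from \cite{A1}. Steering routes around clusters of bad blocks is the method of Antal and Pisztora \cite{AP}. The main additions here are Lemma \ref{Lloc}, which controls routes inside a bad region without any knowledge of the rule there, the converse, and the two examples.

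\section{Proof of Theorem \ref{T1}}\label{sec-T1}

\subsection{Comparison with site percolation}

In a lattice $s\Ints^2$, {\em lattice distance} is sup-norm distance divided by $s$, and sites at lattice distance $1$ are {\em adjacent}. An {\em animal} is a finite connected set of sites. Its boundary $\partial\Lambda$ is the set of sites outside $\Lambda$ adjacent to $\Lambda$, so $|\partial\Lambda|\le8|\Lambda|$. At most $64^m$ animals of size $m$ contain a given site, since each is traced by a walk of $2(m-1)$ steps.

A {\em $(k,p)$-process} labels the sites good or bad so that each site is bad with probability at most $p$, and the labels of any sites at mutual lattice distances at least $k$ are independent. Put $p_k=(128e^2)^{-4k^2}$.

\begin{Lemma}\label{Lpei}
In a $(k,p_k)$-process, the probability that a given site lies in an animal of size at least $m\ge1$ with at least a quarter of its sites bad is at most $e^{-m}$.
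\end{Lemma}
\proof
Among any $j/4$ sites, at least $j/(4k^2)$ lie in one coset of $ks\Ints^2$. So the probability is at most $\sum_{j\ge m}64^j2^jp_k^{j/(4k^2)}=\sum_{j\ge m}e^{-2j}\le e^{-m}$.
\qed

A {\em ring of scale $L$ at $x$} is a simple closed route that lies in $Q_{2L}(x)$ and has $Q_L(x)$ in its interior. When $x$ is not mentioned it is the origin. We will produce rings from two facts about the annulus $A_L=Q_{1.6L}\setminus Q_{1.4L}$ and a lattice $s\Ints^2$ with $s\le L/100$.

\medskip\noindent
(D1) For any labeling, $A_L$ contains either a circuit of good sites surrounding its hole, or an animal of at least $L/(20s)$ bad sites.

\medskip\noindent
(D2) Take a circuit of sites in $A_L$ surrounding the hole. Suppose each of its sites is assigned a city, and the cities of consecutive sites $v,w$ are joined by a route staying within distance $L/10$ of $v$. Then these routes contain a ring of scale $L$, lying in $Q_{1.8L}$.

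\medskip\noindent
Fact (D1) is the usual duality of site percolation. In (D2) the routes form a closed walk in a finite plane graph, homotopic to the circuit within $Q_{1.8L}\setminus Q_L$. One of the simple cycles into which this walk decomposes therefore winds around the origin, and it is a ring.

\subsection{The block construction}\label{sec-block}

The hypothesis of Theorem \ref{T1} is used only to obtain the {\em ring property}:
\begin{equation}\label{ring}
\limsup_{L\to\infty}P(\GG_{2L}\mbox{ contains a ring of scale }L)=1 .
\end{equation}

\begin{Lemma}\label{Lmaj}
If $\theta>1/2$, then $M(\theta)$ implies (\ref{ring}).
\end{Lemma}
\proof
Choose $\eps>0$ with $(1+2\eps)^2<2\theta$, and an integer $k>(K+2\eps)/\eps$. Call a site $v\in\eps L_0\Ints^2$ good if $N(Q_{(1+2\eps)L_0}(v))\le2\theta L_0^2$ and some component of $\GG_{KL_0}(v)$ contains more than $\theta L_0^2$ cities of $Q_{L_0}(v)$. By (\ref{maj}) and the law of large numbers we can fix $L_0$ so that this is a $(k,p_k)$-process.

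Choose such a component for each good site, and a city in it. If $v,w$ are adjacent then $Q_{L_0}(v)\cup Q_{L_0}(w)\subset Q_{(1+2\eps)L_0}(v)$. So if both are good, their components share a city, and their chosen cities are joined by a route in $\GG_{KL_0}(v)\cup\GG_{KL_0}(w)$. Now let $L\to\infty$. By (D1) and Lemma \ref{Lpei}, $A_L$ contains a good circuit except with probability $O(L^2e^{-cL})$. Then (D2) gives a ring, whose roads all belong to $\GG_{2L}$.
\qed

For the rest of section \ref{sec-T1} we assume only (\ref{ring}). The {\em cell} of a site $v\in L\Ints^2$ is $S_v=Q_L(v)$, and $S(\Lambda)=\bigcup_{v\in\Lambda}S_v$. Call $v$ {\em good} if

(i) $\GG_{2L}(v)$ contains a ring of scale $L$ at $v$;

(ii) $N(S_v)\ge1$ and $N(Q_{2L}(v))\le5L^2$.

\noindent
Fix $L$ so that this is a $(3,p_3)$-process; constants may now depend on $L$. For each good $v$ choose a ring as in (i), and let $J_v\subset Q_{2L}(v)$ be the closed region it bounds. By (ii) the ring has length at most a constant $c_L$.

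{\em Rings of adjacent good sites $v,w$ intersect.} Indeed the interiors of $J_v$ and $J_w$ both contain $S_v\cap S_w\ne\emptyset$. If the rings were disjoint, one region would contain the other, say $J_v\subset J_w$. This is impossible because $S_v\not\subset Q_{2L}(w)$.

Call an animal {\em heavy} if its number of good sites is at most one more than its number of bad sites. Let $\Lambda_u$ be a heavy animal of the largest size containing the site $u$, chosen by some fixed convention, and let $M_u=|\Lambda_u|$. By Lemma \ref{Lpei} this is a.s.\ well defined. A {\em bad cluster} is a maximal connected set of bad sites; these are a.s.\ finite. Maximality of $\Lambda_u$ has two consequences.

\medskip\noindent
(H1) All sites of $\partial\Lambda_u$ are good. So each bad cluster is either contained in $\Lambda_u$ or disjoint from it.

\medskip\noindent
(H2) If a bad cluster $B$ is disjoint from $\Lambda_u$, then $S(\Lambda_u)$ lies in the unbounded component of $\Reals^2\setminus S(B)$.

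\medskip\noindent
For (H2), note that the lattice distance from $B$ to $\Lambda_u$ exceeds $|B|+1$. Otherwise we could add $B$ and at most $|B|$ connecting sites to get a larger heavy animal. Hence $S(\Lambda_u)$ misses the bounding rectangle of $S(B)$.

\subsection{Outline of argument}

Take cities $\xi\in S_u$ and $\xi'\in S_{u'}$. Section \ref{sec-global} links $\partial\Lambda_u$ to $\partial\Lambda_{u'}$ by a chain of rings. Section \ref{sec-local} bounds the network distance from $\xi$ to every ring of $\partial\Lambda_u$. Both steps are deterministic, and both use a classical fact of plane topology \cite{New}.

\medskip\noindent
(T) If $F\subset\Reals^2$ is compact and connected, then each component of $\Reals^2\setminus F$ has connected boundary.

\subsection{Global routes}\label{sec-global}

\begin{Lemma}\label{Lglob}
Let $\xi\in S_u$ and $\xi'\in S_{u'}$, and suppose $S(\Lambda_u)\cap S(\Lambda_{u'})=\emptyset$. Then a route of length at most $C(|\xi-\xi'|+M_u)$ joins some ring of $\partial\Lambda_u$ to some ring of $\partial\Lambda_{u'}$.
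\end{Lemma}
\proof
The sites whose cells meet the segment $[\xi,\xi']$ form an animal $W\ni u$ with $|W|\le C(1+|\xi-\xi'|)$. Choose a subsegment $[x,y]$ from $S(\Lambda_u)$ to $S(\Lambda_{u'})$ whose interior $(x,y)$ misses both sets. Let $B_1,\dots,B_j$ be the bad clusters whose cells meet $(x,y)$. The sets $S(B_i)$ are disjoint. By (H1) and (H2), $x$ and $y$ lie in the unbounded component $O_i$ of each $\Reals^2\setminus S(B_i)$.

Walk along the segment from $x$ toward $y$. When the walk first touches some $S(B_i)$, it is on the boundary of $O_i$. So is the last point of $[x,y]$ in $S(B_i)$. By (T) we can follow that boundary to this last point, and then resume along the segment.

The resulting path is covered by cells of good sites in $W\cup\bigcup_i\partial B_i$. Those of these sites whose cells meet the path form a connected set. It includes a site of $\partial\Lambda_u$ whose cell contains $x$, and a site of $\partial\Lambda_{u'}$ whose cell contains $y$. The union of their rings is connected and has length at most $c_L(|W|+8\sum_i|B_i|)$. Finally, if $\sum_i|B_i|\ge|W|$ then $W\cup\bigcup_iB_i$ is a heavy animal containing $u$. So $\sum_i|B_i|\le\max(|W|,M_u)$.
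\qed

\subsection{Local routes}\label{sec-local}

We need a bound on the length of the MST in a cell.

\begin{Lemma}\label{Lmst}
If all distances between cities are distinct, then at most $26+6N(Q_{5L}(w))$ roads of the MST meet the cell $S_w$.
\end{Lemma}
\proof
Degrees in the MST are at most $6$, so it is enough to consider roads with no end in $Q_{5L}(w)$. Among any $27$ of these, two have unit direction vectors $e,e'$ with $|e-e'|\le1/4$. Write them as $[p-\alpha e,\,p+\beta e]$ and $[p'-\alpha'e',\,p'+\beta'e']$, where $p,p'\in S_w$ and $\alpha,\beta,\alpha',\beta'\ge2L$. The distance between their initial ends is at most
\[
\sqrt2L+|\alpha-\alpha'|+\tfrac14\min(\alpha,\alpha')<\max(\alpha,\alpha').
\]
This is less than the length of the longer road, and the same holds at the final ends. So the longer road can be bypassed by shorter steps, a contradiction.
\qed

\begin{Lemma}\label{Lloc}
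Let $\Lambda$ be an animal of size $m$ whose boundary sites are all good, and let $n=N(\bigcup_{v\in\Lambda}Q_{9L}(v))$. Let each of $x,y$ be a city in $S(\Lambda)$ or a point on a ring of $\partial\Lambda$. Then $\ell(x,y)\le Cm(m+n)$. If the network contains the MST, then $\ell(x,y)\le C(m+n)$.
\end{Lemma}
\proof
Let $\Sigma$ be the union of the rings of $\partial\Lambda$, and let $F=S(\Lambda)\cup\bigcup_{v\in\partial\Lambda}J_v$. This is a connected finite union of closed polygons. Every cell adjacent to a cell of $\Lambda$ lies in $F$. So $S(\Lambda)$ is in the interior of $F$, and the boundary of $F$ lies in $\Sigma$.

Since the network is connected, there is a route from $x$ to $y$. It makes finitely many excursions outside $F$. Each begins and ends on the boundary of one component of $\Reals^2\setminus F$, so by (T) it can be replaced by a path in $\Sigma$. This gives a route $\gamma\subset F$ from $x$ to $y$.

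Let $X$ consist of the cities in $F$ and one point from each ring of $\partial\Lambda$, so $|X|\le n+8m$. From any point of $\gamma$ we can follow a single road until it ends at a city or reaches the boundary of $F$, and in the second case continue along a ring. So every point of $\gamma$ is within network distance $\Delta:=\mathrm{diam}\,F+c_L\le Cm$ of $X$. The function $\ell(x,\cdot)$ is continuous along $\gamma$, so it takes every value in $[0,\ell(x,y)]$ there. Each of these values is within $\Delta$ of one of the numbers $\ell(x,a)$, $a\in X$. Hence $\ell(x,y)\le2\Delta|X|$, which is the first bound.

Now suppose the network contains the MST. Each ring meets the MST, because the MST is connected and unbounded and has a city inside the ring. So we may take the initial route in $\mathrm{MST}\cup\Sigma$, and then $\gamma\subset(\mathrm{MST}\cap F)\cup\Sigma$. The set $F$ is covered by the cells of the at most $25m$ sites within lattice distance $2$ of $\Lambda$. By Lemma \ref{Lmst}, $(\mathrm{MST}\cap F)\cup\Sigma$ has total length at most $C(m+n)$. Erasing loops from $\gamma$ gives the second bound.
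\qed

\subsection{Completing the proof}

By the Mecke formula, every a.s.\ property of $\Xi$ is also an a.s.\ property of $\Xi\cup\{0,z\}$ for almost every $z$. In view of Lemma \ref{Lmaj} and (\ref{mecke}), the next result therefore gives Theorem \ref{T1}.

\begin{Proposition}\label{P1}
Suppose a CIDRPP network has the ring property (\ref{ring}). There are random variables $D_u$ with $P(D_u>t)\le Ce^{-c\sqrt t}$ such that a.s.
\begin{equation}\label{path}
\ell(\xi,\xi')\le C|\xi-\xi'|+D_u+D_{u'}
\end{equation}
for all sites $u,u'$ and all cities $\xi\in S_u$, $\xi'\in S_{u'}$. If the network contains the MST, we can take $P(D_u>t)\le Ce^{-ct}$. For almost every $z$ the same holds for $\Xi\cup\{0,z\}$, with constants independent of $z$.
\end{Proposition}
\proof
Let $n_u$ be the number $n$ of Lemma \ref{Lloc} for $\Lambda=\Lambda_u$. If $S(\Lambda_u)$ meets $S(\Lambda_{u'})$, apply Lemma \ref{Lloc} to the animal $\Lambda_u\cup\Lambda_{u'}$, whose boundary is good by (H1). Otherwise combine Lemma \ref{Lglob} with Lemma \ref{Lloc} at each end. This gives (\ref{path}) with $D_u=C(M_u+n_u)^2$ in general, and with $D_u=C(M_u+n_u)$ if the network contains the MST.

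It remains to show that $M_u+n_u$ has an exponential tail. Planting two cities changes the labels of at most $18$ sites. So, with or without planting, a heavy animal of size $j\ge74$ has at least $(j-1)/2-18\ge j/4$ sites that are bad for $\Xi$. By Lemma \ref{Lpei}, $P(M_u\ge m)\le e^{-m}$ for $m\ge74$. If $M_u\le m$ then $\Lambda_u$ lies in an animal of size $m$, whose squares $Q_{9L}(v)$ cover area at most $81L^2m$. The exponential Markov inequality gives
\[
P(M_u\le m,\ n_u\ge am+2)\le64^m\exp\big(81L^2(e-1)m-am\big),
\]
which is at most $e^{-m}$ for a large constant $a$.
\qed

\noindent{\bf Proof of Corollary \ref{C1}.}
We follow the standard argument \cite{CD}. Let $q(x)$ be the city nearest to $x$, with ties broken lexicographically, and put $\tau(x,y)=\ell(q(x),q(y))$. By (\ref{path}),
\[
\tau(x,y)\le C|x-y|+V(x)+V(y),\qquad V(x):=C|x-q(x)|+\max_{u:\,q(x)\in S_u}D_u .
\]
The supremum of $V$ over a unit square has all moments bounded, uniformly in the square. By Borel--Cantelli, $\sup_{|x|\le r}V(x)=o(r)$ a.s.

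Kingman's theorem and the ergodicity of translations give $\tau(0,nx)/n\to\rho(x):=\lim_n\Ex\tau(0,nx)/n$ a.s.\ for all $x\in\mathbb{Q}^2$. The function $\rho$ is symmetric, homogeneous and subadditive, with $|x|\le\rho(x)\le C|x|$, so it extends to a norm. Since $|\tau(0,x)-\tau(0,y)|\le C|x-y|+o(|x|+|y|)$, approximation by finitely many rational directions gives $\tau(0,x)/\rho(x)\to1$ as $|x|\to\infty$. Replacing $q(0)$ by $\xi_0$ changes distances by a bounded amount.
\qed

The following consequence will be used twice.

\begin{Lemma}\label{Lfol}
Assume (\ref{ring}). Whp as $R\to\infty$, any two cities joined by a curve $\gamma\subset Q_R$ are joined by a route staying within distance $C\sqrt R$ of $\gamma$.
\end{Lemma}
\proof
Cover $Q_R$ by a grid of squares of side $\sqrt R$. Whp each contains a city, and $D_u\le\sqrt R$ for every cell $S_u$ meeting $Q_{2R}$. The grid squares met by $\gamma$ then provide a chain of cities with steps at most $3\sqrt R$. Apply (\ref{path}) to each step.
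\qed

\subsection{Completions of the geometric graph}\label{sec-geo}

Take a planar Poisson process of rate $\lambda$, and let $\Gamma_\lambda$ be the union of its points and the segments joining points at distance at most $1$. There is a critical value $\lambda_c\in(0,\infty)$ with the following properties \cite[Chapters 3--4]{MR}, \cite[Chapter 10]{Pen}.

\medskip\noindent
(G1) If $\lambda<\lambda_c$, the largest diameter of a component of $\Gamma_\lambda$ meeting $Q_1$ has an exponential tail.

\medskip\noindent
(G2) If $\lambda>\lambda_c$, then whp $\Gamma_\lambda$ crosses a large rectangle of any fixed shape in the long direction. Hence whp it contains a circuit around the hole of a large square annulus of any fixed shape.

\medskip\noindent
By (G2), every rule that includes all the roads of a supercritical geometric graph has the ring property. So Proposition \ref{P1} applies to every CIDRPP network obtained by adding roads to such a graph. Aldous \cite[section 3.3]{A1} had suggested that reasonable completions of this kind should be linear.

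\section{Local networks}\label{sec-T3}

The first step toward Theorem \ref{T3} does not need locality. It is a contour count, in the spirit of \cite{A3}.

\begin{Lemma}\label{Lconv}
Let $\pi(L)$ be the probability that a given CIDRPP network contains a ring of scale $L$ lying in $Q_{1.8L}$. The linearity property implies $\pi(L)\to1$. Condition (v) of Theorem \ref{T3} implies $\limsup_L\pi(L)=1$.
\end{Lemma}
\proof
Fix $z\in6\Ints^2$, and let $Y'=Y1_{\{N(Q_6(z))\ge1\}}$. We claim that
\begin{equation}\label{noring}
1-\pi(L)\le CL\,P(Y'>L/20)+o(1).
\end{equation}
Call $v\in6\Ints^2$ {\em empty} if $N(Q_6(v))=0$, and {\em slow} if the translate of $Y'$ by $v$ exceeds $L/20$. Call $v$ good if it is not slow and neither $v$ nor $v+z$ is empty. At a good site $v$, any two cities of $Q_{18}(v)$ are at network distance at most $L/20$. So for large $L$, a good circuit in $A_L$ yields a ring by (D2), on assigning to each site $v$ a city of $Q_6(v)$.

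If there is no good circuit, (D1) gives an animal of at least $L/120$ bad sites in $A_L$. Since $e^{-36}<p_1$, Lemma \ref{Lpei} applies to emptiness. Thus whp every animal of at least this size in $A_L$ or in $A_L+z$ has fewer than a quarter of its sites empty. In that case at least $L/240$ of the $O(L^2)$ sites of $A_L$ are slow. Markov's inequality gives (\ref{noring}).

As $Y'\le Y$, the second assertion follows. For the first, the triangle inequality gives
\[
Y'\le\sum_{\xi\in Q_{18}}\ \sum_{\xi'\in Q_6(z)}\ell(\xi,\xi').
\]
By linearity we can choose $z$ so that $\Ex Y'<\infty$, and then the right side of (\ref{noring}) tends to $0$.
\qed

\noindent{\bf Proof of Theorem \ref{T3}.}
We already know that (ii) $\Rightarrow$ (iii) $\Rightarrow$ (iv) $\Rightarrow$ (i). By (\ref{mecke}), (iv) also gives $\Ex Y<\infty$, and hence (v). It remains to derive (ii) from either (i) or (v).

Fix $0<\eps<1/2$. The square $Q_{(1-\eps)L}$ is covered by a bounded number of squares of side $\eps L/K$ centered in it. Applying (\ref{local}) to each,
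\begin{equation}\label{inner}
\mbox{whp every road meeting $Q_{(1-\eps)L}$ belongs to $\GG_L$.}
\end{equation}
With $\eps=1/10$, this and Lemma \ref{Lconv} give the ring property.

Now apply Lemma \ref{Lfol} to straight segments. Whp any two cities of $Q_{(1-2\eps)L}$ are joined by a route inside $Q_{(1-\eps)L}$, and so by (\ref{inner}) they lie in one component of $\GG_L$. Since $L^{-2}N(Q_L)$, $L\ge1$, is uniformly integrable, $\limsup_LL^{-2}\Ex N^0_L\le1-(1-2\eps)^2$. Let $\eps\to0$.
\qed

\section{Two examples}\label{sec-ex}

Both examples are modifications of the RNG. Recall that the RNG satisfies (\ref{AC}), so Lemma \ref{Lfol} applies to it. An RNG road of length $s$ requires an empty region of area greater than $s^2$. So, by a first moment bound,
\begin{equation}\label{short}
\mbox{whp all RNG roads meeting $Q_R$ have length at most $\sqrt R$.}
\end{equation}

\subsection{Proof of Theorem \ref{T2}(a)}

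A {\em group} is a component of the graph joining cities at distance at most $1/10$. The expected number of self-avoiding $j$-step paths in this graph starting in a unit square is $(\pi/100)^j$. So the diameters of the groups meeting a unit square have an exponential tail.

Start from the RNG. In each finite group, delete the roads with both ends in the group, and instead join its cities by a path in order of increasing height (second coordinate), breaking ties by the first coordinate. This is a CIDRPP network.

Fix $\eps>0$. Whp all groups meeting $Q_L$ have diameter at most $\sqrt L$. In that case each road of the subnetwork $\GG_{(1-\eps)L}$ of the RNG either belongs to the new $\GG_L$ or has its ends joined by a path in it. So the new network satisfies (\ref{AC}).

We now force a zigzag of length of order $n^2$ at probability cost $e^{-Cn}$. Let $h=1/100$, let $n$ be a large integer, and define nested rectangles
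\begin{gather*}
I=[-2n,2n]\times[-h,h],\qquad I'=[-3n,3n]\times[-10h,10h],\\
Z=[-3n-1,3n+1]\times[-1,1].
\end{gather*}
Let $E_n$ be the event that $\Xi\cap Z$ consists exactly of:

(i) one city in each $h\times h$ grid square of $I'\cap\{|x_2|\ge h\}$;

(ii) $n$ cities in each of the four rectangles $(\pm[n,2n])\times(\pm[0,h])$, placed so that in order of height the upper $2n$ alternate between left and right, and so do the lower $2n$.

\noindent
The area of $Z$ and the number of squares in (i) are $O(n)$. Also $(nh)^n/n!\ge h^n$, and each alternation has conditional probability at least $4^{-n}$. So $P(E_n)\ge e^{-Cn}$.

Plant cities at $0$ and at $z$, noting that $z\notin Z$. On $E_n$ the cities in $Z$ form one group, and every point of $I'$ is within $3h$ of a city. Let $\zeta\subset I$ be the part of this group's path that runs through the cities (ii) and the origin. The rest of that path meets $\zeta$ only at its ends, because heights increase strictly. We check that other roads are unlikely to meet $I$.

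A surviving RNG road has an end $x\notin Z$. If it met $I$ at $p$, then the point $p'$ at distance $5h$ from $p$ toward $x$ would lie in $I'$, at distance at least $5h$ from both ends. A city within $3h$ of $p'$ would be closer to both ends than they are to each other, which is impossible.

Suppose a road of another group's path meets $I$. That group lies outside $Z$, and cannot lie entirely above or entirely below $Z$. So it has a city with $|x_1|>3n+1$. Since its convex hull meets $I$, it has diameter $s\ge n$ and lies within distance $4s$ of the origin. After $z$ is removed, some connected part of it still has diameter at least $s/3$. So the probability that the cities outside $Z$ form such a group is at most $\sum_{j\ge n}Cj^2e^{-cj}\le1/2$, uniformly in $z$. This event is independent of $E_n$.

Hence with probability at least $e^{-Cn}/2$, every route from $0$ to $z$ traverses the upper or the lower half of $\zeta$, and then $T_z\ge2n(2n-1)$. Take $n$ of order $\sqrt t$.
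\qed

\subsection{A pattern from near-critical percolation}

For Theorem \ref{T2}(b) we need a random set whose components are all bounded, but one of whose components covers more than half of a typical small square. We will use the occupied and vacant phases of critical percolation, each slightly reduced.

Let $\Pi$ be a rate $1$ Poisson process on $\Reals^2\times(0,2\lambda_c]$, and call the last coordinate the {\em mark}. Build $\Gamma_\lambda$ as in section \ref{sec-geo} from the points with mark at most $\lambda$. A {\em pattern} is an open set $U=U(\Pi)\subset\Reals^2$, given by a function that commutes with translations and has finite range: whether $x\in U$ is determined by the points within a fixed distance of $x$. Call it {\em sparse} if for some $a>0$, whp as $m\to\infty$, the $a$-neighborhood of $U$ contains no curve from $Q_m$ to the boundary of $Q_{2m}$.

\begin{Lemma}\label{Lpat}
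Let $\eta=10^{-3}$. For every $\eps>0$ there are a sparse pattern $U$ of range at most $2$, a number $a>0$ and an integer $j$ such that, with probability at least $1-\eps$:

(i) $Q_a\subset U$;

(ii) when $Q_\eta$ is divided into $j^2$ equal closed squares, more than half of them lie in one path-connected set whose $a$-neighborhood is contained in $U\cap Q_4$.
\end{Lemma}
\proof
Let $f(x)$ be the distance from $x$ to $\Gamma=\Gamma_{\lambda_c}$. Being continuous, $f$ has a unique median with respect to area on $Q_\eta$. Fix $r\in(1/10,1/5)$ that is not an atom of the law of this median or of $f(0)$. For small $\delta>0$ define
\[
U_\delta=\{x:\mathrm{dist}(x,\Gamma_{\lambda_c-\delta})<r-\delta\}\ \cup\ \{x:\mathrm{dist}(x,\Gamma_{\lambda_c+\delta})>r+\delta\}.
\]
We use the following fact, in which segments may be single points.
\begin{quote}
(S) If two segments of length at most $1$ are at distance at most $1/2$, then an end of one is within distance $1$ of an end of the other.
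\end{quote}
If they intersect, take the ends nearest a common point. If not, the distance is attained at an end of one of them, and this end is within $\sqrt{1/4+1/4}$ of an end of the other.

{\em The pattern $U_\delta$ is sparse.} Its $\delta$-neighborhood lies in the union of the disjoint open sets $\{\mathrm{dist}(\cdot,\Gamma_{\lambda_c-\delta})<r\}$ and $\{\mathrm{dist}(\cdot,\Gamma_{\lambda_c+\delta})>r\}$. By (S), a curve in the first stays within $r$ of a single component of $\Gamma_{\lambda_c-\delta}$. A curve in the second avoids $\Gamma_{\lambda_c+\delta}$. Now apply (G1) and (G2).

{\em A.s.\ some component $O$ of $\{f\ne r\}\cap\mathrm{int}\,Q_3$ covers more than half of $Q_\eta$.} By the choice of $r$, a.s.\ one of $\{f<r\}$ and $\{f>r\}$ covers more than half.

In the first case, join each point of $Q_\eta\cap\{f<r\}$ to a nearest point of $\Gamma$ by a segment, which lies in $\{f<r\}$. Any two such nearest points are within $2r+2\eta<1/2$ of each other. By (S) they are connected along at most three segments of $\Gamma$, all within distance $1+r+\eta<3/2$ of the origin.

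In the second case put $h=\eta^2/r$. We claim that $f(w)>r+h$ for some $w\in Q_\eta$. Suppose not. Assign to each $x\in Q_\eta\cap\{f>r\}$ one of the four axis directions $e$ that makes an angle at most $\pi/4$ with the direction to a nearest point of $\Gamma$. For $0\le s\le\eta$,
\[
f(x+se)^2\le f(x)^2-\sqrt2\,sf(x)+s^2\le(f(x)-s/2)^2 .
\]
So $f(x+se)\le r$ for $2h\le s\le\eta$. On any line parallel to $e$, the points assigned to $e$ are therefore within $2h$ of each other. Thus $Q_\eta\cap\{f>r\}$ has area at most $8h\eta<\eta^2/2$, a contradiction.

Take $w$ as claimed, so that $f(w)^2>r^2+2\eta^2$. For $x\in Q_\eta\cap\{f>r\}$, $p\in\Gamma$ and $0\le t\le1$,
\[
|(1-t)w+tx-p|^2=(1-t)|w-p|^2+t|x-p|^2-t(1-t)|w-x|^2>r^2 .
\]
So $Q_\eta\cap\{f>r\}$ is star-shaped about $w$. This gives $O$ in both cases.

{\em Choice of constants.} Since $O$ is open, for all large $j$ it contains more than half of the $j^2$ squares. These lie in a compact path-connected subset of $O$, on which $|f-r|$ is bounded away from $0$. So we can fix $j$, and then $a<1/2$, such that with probability at least $1-\eps/2$ there is such a subset on which $|f-r|>2a$, and also $|f(0)-r|>2a$. For small $\delta\le a$, with probability at least $1-\eps/2$ no point of $\Pi$ in $Q_8$ has mark within $\delta$ of $\lambda_c$. When both events occur, $U=U_\delta$ satisfies (i) and (ii).
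\qed

We need one more pattern. Let $U_*$ be the union of the open discs of radius $5$ around the points with mark at most $\lambda_c/200$. Discs of radius $6$ around these points are subcritical, so $U_*$ is sparse by (G1) and scaling. Also $p_*:=P(Q_4\subset U_*)>0$.

Since the rule must be deterministic, we extract $\Pi$ from the cities. For a scale $R$, let $\Pi^R$ consist of the points
\[
\Big(\frac{\xi+\xi'}{2R},\ \frac{\pi R^2|\xi-\xi'|^2}{2}\Big),
\]
over the unordered pairs of distinct cities for which the mark is at most $2\lambda_c$. It has the same intensity measure as $\Pi$. By \cite[Theorem 3.1]{DST}, the total variation distance between the laws of $\Pi^R$ and $\Pi$ in a bounded window is then at most $4\int g(x)^2dx$, where $g(x)$ is the area of the set of $y$ for which $\{x,y\}$ would give a point in the window. Here $g=O(R^{-2})$, with support of area $O(R^2)$. So
\begin{equation}\label{TV}
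\Pi^R\to\Pi\mbox{ in total variation on bounded windows, as }R\to\infty .
\end{equation}

\subsection{Proof of Theorem \ref{T2}(b)}

We merge finite clusters in stages, a device familiar from the construction of invariant trees \cite{HP}. Odd stages will create majorities and even stages will exclude rings.

For odd $n$ let $U_n$ be the pattern of Lemma \ref{Lpat} with $\eps=2^{-n}$. For even $n$ let $U_n=U_*$. Scales $R_n\uparrow\infty$ will be chosen in turn. Put $V_n=R_n\,U_n(\Pi^{R_n})$. Let $H_n$ be the set of RNG roads that, for some $i\le n$, lie in $V_i$ and have length at most $R_i$. Thus $H_0=\emptyset$. In every configuration, the roads of $H_1,\dots,H_n$ at a city are determined by the cities within a fixed distance $\kappa_n$ of it.

The network consists of the {\em kept} roads, where a road $e\in H_n\setminus H_{n-1}$ is kept unless its ends are joined by a path of

\medskip
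($n$ odd) roads of $H_{n-1}$;

($n$ even) roads that are in $H_{n-1}$, or in $H_n$ and shorter than $e$.

\medskip\noindent
This is a deterministic translation-invariant rule. Call $H_n$ {\em thin} if, whp as $R\to\infty$, all its components meeting $Q_R$ have diameter at most $\sqrt R$. Clearly $H_0$ is thin. Suppose $H_{n-1}$ is thin. We show that the assertions below hold for all sufficiently large $R=R_n\ge\max(\kappa_{n-1},R_{n-1}+1)$, where $\kappa_0=R_0=0$, and then fix such an $R_n$.

\paragraph{$H_n$ is thin.}
Take $a<1$ from the sparseness of $U_n$. Fix a large $m$ for which the crossing probability in that definition is below $p_4/2$. Call $v\in mR\Ints^2$ bad if $H_n$ contains a route from $Q_{mR}(v)$ to the boundary of $Q_{2mR}(v)$. For $m$ large compared with the range of $U_n$, this depends only on the cities in $Q_{3mR}(v)$.

Whp the components of $H_{n-1}$ meeting $Q_{2mR}(v)$ have diameter less than $aR$. Then such a route, stopped at the boundary, lies in the $aR$-neighborhood of $V_n$, since each of its maximal pieces in $H_{n-1}$ touches a road lying in $V_n$. So by (\ref{TV}) we have a $(4,p_4)$-process when $R$ is large. For this fixed $R$, a component of $H_n$ of large diameter $s$ meets the cells of a bad animal of size at least $cs$. By Lemma \ref{Lpei}, $H_n$ is thin.

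In particular the components of $H_n$ are a.s.\ finite. Induction on $n$, and for even $n$ on the lengths of the roads within a component, shows that
\begin{equation}\label{same}
\mbox{the kept roads of $H_n$ have the same components as $H_n$.}
\end{equation}

\paragraph{Odd stages.}
Let $L=\eta R$. By (\ref{TV}), the conclusions of Lemma \ref{Lpat}, scaled by $R$, hold for $V_n$ with probability at least $1-2^{-n}-o(1)$. Intersect this event with the following events, which hold whp:

the conclusions of Lemma \ref{Lfol} and (\ref{short}), for the RNG in $Q_{4R}$;

any union of more than half of the $j^2$ subsquares of $Q_L$ holds more than $L^2/2$ cities;

the components of $H_{n-1}$ meeting $Q_{4R}$ lie in $Q_{6R}$.

\noindent
For large $R$ the intersection has probability at least $1-2^{1-n}$. On it, Lemma \ref{Lpat}(i) and (\ref{short}) show that
\begin{equation}\label{cover}
\mbox{every RNG road meeting $Q_n$ belongs to $H_n$.}
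\end{equation}
By Lemma \ref{Lpat}(ii) and Lemma \ref{Lfol}, more than $L^2/2$ cities of $Q_L$ are joined to each other by RNG routes inside $V_n\cap Q_{4R}$. Since RNG roads do not cross, we may take these routes to consist of whole roads, and these belong to $H_n$. Each such road either is kept at stage $n$, or by (\ref{same}) can be replaced by a path of kept roads within one component of $H_{n-1}$.

Changing the cities outside $Q_{10R}$ does not affect these components, the stages at which their roads appear, the set $V_n\cap Q_{4R}$, or the RNG roads of length at most $R$ in $Q_{4R}$. So all the kept roads just used belong to $\GG_{10R}$. Thus, with $K=10/\eta$, the event in (\ref{maj}) for $\theta=1/2$ and $L=\eta R_n$ has probability at least $1-2^{1-n}$.

\paragraph{Even stages.}
For large $R$, the following hold together with probability at least $p_*/2$: the set $V_n$ contains $Q_{4R}$, the RNG roads meeting $Q_{2R}$ have length at most $R$, and the components of $H_{n-1}$ meeting $Q_{2R}$ have diameter less than $R$. Then every RNG road meeting $Q_{2R}$ is in $H_n$. A ring of scale $R$ in the final network would therefore be a cycle of kept roads of $H_n$, not all in $H_{n-1}$. But the longest of its roads outside $H_{n-1}$ would not have been kept. So with probability at least $p_*/2$ there is no ring of scale $R_n$.

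\paragraph{Conclusion.}
By (\ref{cover}) and Borel--Cantelli, $\bigcup_nH_n$ is a.s.\ the whole RNG. By (\ref{same}) the network is then connected. The odd stages give property $M(1/2)$. The even stages and Lemma \ref{Lconv} show that the linearity property fails.
\qed

\subsection{Remarks about the threshold}

The example uses both freedoms in (\ref{maj}): a margin $K>1$ and a sparse sequence of scales. If one requires $K=1$, or convergence along all $L$, then Theorem \ref{T1} still applies for every $\theta>1/2$, but we do not know whether $1/2$ remains the exact threshold.

\begin{thebibliography}{99}

\bibitem{A1} D.J. Aldous. Which connected spatial networks on random points have linear route-lengths? arXiv:0911.5296, 2009.

\bibitem{A2} D.J. Aldous. The shape theorem for route-lengths in connected spatial networks on random points. arXiv:0911.5301, 2009.

\bibitem{A3} D.J. Aldous. Route lengths in invariant spatial tree networks. arXiv:2103.00669, 2021.

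\bibitem{Alex} K.S. Alexander. Percolation and minimal spanning forests in infinite graphs. {\em Ann. Probab.}, 23:87--104, 1995.

\bibitem{AP} P. Antal and A. Pisztora. On the chemical distance for supercritical Bernoulli percolation. {\em Ann. Probab.}, 24:1036--1048, 1996.

\bibitem{BLPS} I. Benjamini, R. Lyons, Y. Peres and O. Schramm. Uniform spanning forests. {\em Ann. Probab.}, 29:1--65, 2001.

\bibitem{CD} J.T. Cox and R. Durrett. Some limit theorems for percolation processes with necessary and sufficient conditions. {\em Ann. Probab.}, 9:583--603, 1981.

\bibitem{DST} L. Decreusefond, M. Schulte and C. Th\"ale. Functional Poisson approximation in Kantorovich--Rubinstein distance with applications to U-statistics and stochastic geometry. {\em Ann. Probab.}, 44:2147--2197, 2016.

\bibitem{HNGS} C. Hirsch, D. Neuh\"auser, C. Gloaguen and V. Schmidt. First passage percolation on random geometric graphs and an application to shortest-path trees. {\em Adv. in Appl. Probab.}, 47:328--354, 2015.

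\bibitem{HNS} C. Hirsch, D. Neuh\"auser and V. Schmidt. Moderate deviations for shortest-path lengths on random segment processes. {\em ESAIM Probab. Stat.}, 20:261--292, 2016.

\bibitem{HP} A.E. Holroyd and Y. Peres. Trees and matchings from point processes. {\em Electron. Comm. Probab.}, 8:17--27, 2003.

\bibitem{JT} J.W. Jaromczyk and G.T. Toussaint. Relative neighborhood graphs and their relatives. {\em Proc. IEEE}, 80:1502--1517, 1992.

\bibitem{MR} R. Meester and R. Roy. {\em Continuum Percolation}. Cambridge University Press, 1996.

\bibitem{New} M.H.A. Newman. {\em Elements of the Topology of Plane Sets of Points}. Second edition, Cambridge University Press, 1951.

\bibitem{Pen} M. Penrose. {\em Random Geometric Graphs}. Oxford University Press, 2003.

\end{thebibliography}
\end{document}
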